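\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\sq}{$\square$}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Ind}{Ind}
\title{Module categories over the Drinfeld double of an algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We extend Ostrik's classification of module categories over the twisted
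Drinfeld double from finite groups to all affine group schemes of finite type
over $\Fb$. The finite simple module categories in which lengths grow at most
like dimensions are again given by pairs $(H,\psi)$, where $H$ may now be a
formal subgroup of $G\times G$. We obtain the same description for several
classes of module categories which are not finite.
\end{abstract}
\maketitle

\section{Introduction}
A tensor category acts on abelian categories much as a ring acts on abelian
groups. The resulting module categories describe its Morita theory and, in
physical examples, the boundary conditions of a field theory; actions on the
category of vector spaces are fiber functors, see \cite{O1, EGNO}. Complete
lists of module categories are rare. A basic one is due to Ostrik
\cite[Theorem 3.2]{O2}. For a finite group $G$ and a $3$-cocycle $\omega$ with
values in $\BC^*$, the indecomposable semisimple module categories over the
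twisted double $\cD(G,\omega)$ correspond to conjugacy classes of pairs
$(H,\psi)$, where $H\subset G\times G$ and $\psi$ trivializes
$\tilde\omega=p_1^*\omega/p_2^*\omega$ on $H$. Natale \cite{N} made the
conjugacy relation explicit. Following the work of Etingof and Ostrik on exact
module categories \cite{EO}, Gelaki \cite{G1} extended the classification to
finite group schemes in any characteristic.

These proofs rest on the duality between representations of $G$ and sheaves on
$G$. When $\dim G>0$, a module category need not be detected by sheaves of
finite length, and the argument breaks down. The paper \cite{G1} classifies a
special class of module categories over $\Rep(G)$, the geometrical ones. Over
$\BC$, the recent papers \cite{G2, G3} treat finite semisimple module
categories over $\Rep(G)$ for finite extensions of tori, and fiber functors for
connected solvable groups.

Here we let $G$ be any affine group scheme of finite type over $\Fb$, with any
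$3$-cocycle $\omega$. Now $\cD(G,\omega)$ is the category of finite dimensional
modules over the twisted double. Call a module category {\em classical} if the
length of $X\otimes M$ is at most $c_M\dim X$ for all $X\in\Rep(G)$. Our main
result, Theorem 3.2, says that the finite simple classical module categories
over $\cD(G,\omega)$ correspond to conjugacy classes of pairs $(H,\psi)$, where
$H$ is a formal subgroup of $G\times G$ transversal to the diagonal. We do not
assume that they are semisimple, exact or geometrical. Under a finite type
hypothesis the theorem also covers all simple classical module categories which
have finite rank or have enough projectives (the rank may then be infinite).
For solvable $G$ neither of these two conditions is needed; we were not able
to remove them for general $G$.

For finite $G$ the proof works over any algebraically closed field and the
growth and finiteness hypotheses hold automatically, so we recover the theorems
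of Ostrik and Gelaki on the double. In general one cannot omit the word
``classical'', and $\Fb$ cannot be replaced by any algebraically closed field
which is not algebraic over a finite field.

The main step is Theorem 3.1, which produces a finite dimensional
representation of an algebra with a $G$-action. We first shrink $G$ by means of
the extended centroid, an idea taken from the theory of rational ideals
\cite{MR, L}. We then show that, unless the algebra has such a representation,
Frobenius twists give infinitely many bimodules of bounded size over one finite
field.

Section 2 sets up the categories $\cM(H,\psi)$ and gives a criterion for
recognizing them. Section 3 contains the main results and two open problems.
Section 4 treats the multiplicative group and gives examples for $PGL_2$.

\section{Preliminaries}
The ground field $k$ is algebraically closed. A {\em group} is an affine group
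scheme of finite type over $k$. Subgroups, stabilizers, orbits and supports are
taken in the sense of schemes, and formulas with group elements refer to points
over any commutative $k$-algebra. We write $G^\circ$ for the reduced identity
component of $G$, and $\Rep(G)$ for its finite dimensional representations. A
{\em $G$-algebra} is an associative unital algebra with a rational action of
$G$. It is {\em $G$-simple} if it has exactly two stable ideals. By
{\em descent} we mean that the fiber at the base point is a tensor equivalence
from $G$-equivariant quasi-coherent sheaves on $G/K$ to rational $K$-modules.

\subsection{Module categories} Let $\cC$ be a tensor category in the sense of
\cite{EGNO}. Our module categories are abelian, with objects of finite length
and finite dimensional $\Hom$ spaces, and the action is exact. The {\em rank}
is the number of simple objects up to isomorphism. A category is {\em finite}
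if it is equivalent to the finite dimensional modules over a finite dimensional
algebra. A {\em submodule} of $\cM$ is a full subcategory closed under finite
sums, subquotients and the action. If $\cM$ is finite, has finite rank, or has
enough projectives, then the same holds for its submodules. We call $\cM$
{\em simple} if it has exactly two submodules. For semisimple $\cM$ this means
indecomposable. For finite $\cC$ it means indecomposable and exact, see
\cite{EO, CSZ}.

For an algebra $B$ in the ind-completion $\Ind\cC$, let $\md(B)$ be the
category of right $B$-modules which are quotients of $X\otimes B$ with
$X\in\cC$. We use this notation only when $\md(B)$ is a module category in the
above sense, and we write $\md_G(B)$ if $\cC=\Rep(G)$. A finite module category
with projective generator $P$ is equivalent to $\md(B)$, where $B$ is the
internal endomorphism algebra of $P$. Equivalences $\md(B)\to\md(B')$ are given
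by invertible bimodules. Both facts are proved as in \cite{O1, EGNO}.

The submodules of $\md(B)$ are the categories $\md(B/J)$, where $J$ is an ideal
of $B$ in $\Ind\cC$. Indeed, given a submodule $\cM'$, let $J$ be the smallest
right ideal with $B/J\in\cM'$. For $M\in\cM'$, a map $X\otimes B\to M$ is
adjoint to a map from $B$ to an object of $\cM'$, and the latter kills $J$.
Hence $MJ=0$, which proves the claim.

{\bf Example 2.1.} A finite module category over $\Rep(G)$ is equivalent to
$\md_G(A)$ with $A$ finitely presented as an algebra. To see this, let $P$ be a
projective generator and $E=\End(P)$. With a suitable convention on sides,
$F(X)=\Hom(P,X\otimes P)$ is an exact monoidal functor to $E$-bimodules, and
$A=(\cO(G)\otimes A)^G=F(\cO(G))$. Write $\cO(G)=T(V)/(R)$ with finite
dimensional $G$-modules $V$ and $R\subset T(V)$. Then $A=T_E(F(V))/(F(R))$.

{\bf Lemma 2.1.} Let $B$ be a $G$-simple algebra and $R\subset B$ a stable
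finitely generated central subalgebra. Suppose that the orbit $G/K$ of a
$k$-point $y$ is an open subscheme of $\operatorname{Spec}R$. Then
$N\mapsto N/N\fm_y$ is an equivalence from $G$-equivariant $B$-modules to
$K$-equivariant $B/B\fm_y$-modules, and $B=\Ind_K^G(B/B\fm_y)$.

{\bf Proof.} The complement of the orbit is the zero set of a stable ideal
$\fb\ne0$ of $R$. Since $B\fb=B$, no nonzero $B$-module is $\fb$-power torsion.
The kernel and cokernel of the map from $N$ to its sections over $G/K$ are
$B$-modules of this kind, so they vanish. Thus $B$-modules are the same as
quasi-coherent sheaves of $B$-modules on the quasi-affine scheme $G/K$. Now
apply descent. \sq

\subsection{The dual category} Let $Y=G/K$ be a finite scheme with base point
$y_0$, let $D=\cO(Y)$, and let $D^\times$ be the algebraic group of units of
$D$. Fix a normalized $3$-cocycle $\omega:G^3\to\Gm$ and a normalized morphism
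$v:G^2\to D^\times$ such that
\begin{equation}\label{v}
v(g,h)\,v(gh,l)=\omega(g,h,l)\;g(v(h,l))\,v(g,hl).
\end{equation}
The rule $(u,g)(u',g')=(u\,g(u')\,v(g,g'),gg')$ defines an extension
$\tilde G$ of $G$ by $D^\times/\Gm$. We write $\tilde H$ for the preimage of a
subgroup $H\subset G$.

Let $\cC=\cC(G,Y,v)$ be the category of finite dimensional
$\tilde G$-equivariant $D$-bimodules on which $u\in D^\times$ acts by
$x\mapsto uxu^{-1}$, with tensor product over $D$. By descent these bimodules
are free on each side, so $\cC$ is a tensor category. The bimodules supported
on the diagonal form a copy of $\Rep(K)$. For a finite group, $\cC$ is the dual
of $\Ve^G_\omega$ with respect to sheaves on $Y$, as in \cite{O2}. An algebra
in $\Ind\cC$ is an ordinary $\tilde G$-algebra $B$ with an equivariant
homomorphism $D\to B$ such that $D^\times$ acts by conjugation.

For a module category $\cM$ over $\Rep(K)$ let $\cM^\natural$ be its
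de-equivariantization, that is, the category of $\cO(K)$-modules in $\Ind\cM$,
see \cite{AG}. We call the simple objects of $\cM^\natural$ the {\em points} of
$\cM$. Suppose that $\cM=\md(B)$ for an algebra $B$ in $\Ind\cC$. By descent,
the fiber $M\mapsto M_0=k_{y_0}\otimes_DM$ identifies $\Ind\cM$ with the
$\tilde K$-equivariant right $B$-modules on which $u\in D^\times$ acts by
$m\mapsto u(y_0)mu^{-1}$. Descent for the action of $\tilde K$ on $K$ then
gives
\begin{equation}\label{deeq}
\cM^\natural\simeq\Mod(B),\qquad \cO(K)\otimes M\mapsto M_0,
\end{equation}
where $\Mod(B)$ is the category of all right modules over the ring $B$.

A {\em pair} $(H,\psi)$ consists of a subgroup $H\subset G$ and a
trivialization $\psi$ of $\omega|_H$. The latter is a $\Gm$-torsor over $H$
with a bihomogeneous unital product which covers that of $H$ and satisfies
$x(yz)=\omega\cdot(xy)z$. If $H$ is finite, the torsor is trivial and $\psi$ is
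a $2$-cochain with $d\psi=\omega|_H$. Extending the structure group to
$D^\times$ and twisting the product by $v$, we get a group extension
$$1\to D^\times\to\hat H\to H\to1,\qquad \hat H/\Gm=\tilde H.$$
Conversely, such an extension determines $\psi$ as the preimage of
$1\times H\subset\tilde H$. The {\em conjugate} pair under $g\in G(k)$ is given
by the same group $\hat H$, with the map to $\tilde G$ followed by conjugation
by $(1,g)$ and the embedding of $D^\times$ preceded by $g^{-1}$.

Let $\cM(H,\psi)$ be the category of finite dimensional $D$-modules with an
action of $\hat H$ extending that of $D^\times$. In other words, these are
twisted $H$-equivariant sheaves on $Y$. It is a module category over $\cC$
under $\otimes_D$, and translation by $g$ identifies the categories attached to
conjugate pairs. It contains a faithful $D$-module: take a large enough
subrepresentation of the functions on $\hat H$ which are linear along the
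fibers of $\hat H\to H$. The {\em base point} of $\cM(H,\psi)$ is the object of
$\cM(H,\psi)^\natural$ which represents the dual of the fiber at $y_0$.

{\bf Proposition 2.1.} (i) Let $G/H$ be affine. Then $\cM(H,\psi)$ is simple
and is equivalent to $\md(B)$ with $B$ finitely presented. Each of its points
is the base point for some conjugate pair.

(ii) Let $\md(B)$ be a simple module category over $\cC$ and let $S$ be a
finite dimensional simple module over the ring $B$. Then there are a pair
$(H,\psi)$ with $G/H$ affine and an equivalence $\md(B)\simeq\cM(H,\psi)$
taking $S$ to the base point.

(iii) Let $G/H$ and $G/H'$ be affine. If an equivalence
$\cM(H,\psi)\simeq\cM(H',\psi')$ preserves base points, then $H=H'$ and the
equivalence is induced by a unique isomorphism $\psi\cong\psi'$.

{\bf Proof.} (i) Choose $0\ne W\in\cM(H,\psi)$ and put
$B=\Ind_{\tilde H}^{\tilde G}\End_k(W)$. The map $D\to\End_k(W)$ makes $B$ an
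algebra in $\Ind\cC$. It is an Azumaya algebra over $\cO(G/H)$, hence finitely
presented. By descent it is $\tilde G$-simple, and $M\mapsto M\otimes_BW$ is an
equivalence $\md(B)\to\cM(H,\psi)$. Under (\ref{deeq}) the base point is $W^*$.
The simple $B$-modules correspond to the $k$-points of $G/H$, and $G(k)$
permutes these transitively.

(ii) Put $W=S^*$ and $d=\dim W$. The coaction gives a homomorphism
$B\to\End_k(W)\otimes\cO(\tilde G)$, which is injective since $B$ is
$\tilde G$-simple. So $B$ satisfies all identities of $d\times d$ matrices. If
$d>1$, the values of the standard polynomial of degree $2d-2$ generate a
nonzero stable ideal, which must be $B$. So no nonzero quotient of $B$
satisfies the identities of $(d-1)\times(d-1)$ matrices. The Artin--Procesi
theorem \cite{A, P} says that a ring with these two properties is an Azumaya
algebra of rank $d^2$ over its center $Z$. In particular $Z$ is
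$\tilde G$-simple.

Let $z:Z\to k$ be the central character of $W$. Since $D^\times$ acts trivially
on $Z$, the stabilizer of $z$ has the form $\tilde H$. Choose a stable finitely
generated subalgebra $R\subset Z$ such that $y=z|_R$ has the same stabilizer.
The map $R\to\cO(\tilde G)$ is injective, so the orbit of $y$ is schematically
dense, hence open. By Lemma 2.1 the algebra $Z/Z\fm_y$ is $\tilde H$-simple. It
has the invariant character $z$, so it equals $k$. Thus
$\operatorname{Spec}Z=G/H$, and $B=\Ind_{\tilde H}^{\tilde G}\End_k(W)$ by
descent. Put
\begin{equation}\label{hat}
\hat H=\{(g,\phi)\in\tilde G\times GL(W)\mid
\phi(bw)=g(b)\phi(w)\ \mbox{for all}\ b\in B,\ w\in W\},
\end{equation}
and embed $D^\times$ by $u\mapsto(u,u|_W)$. By the Skolem--Noether theorem this
defines a pair $(H,\psi)$, and $B$ is the algebra of part (i).

(iii) Choose $B,W$ and $B',W'$ as in (i). Formula (\ref{hat}) recovers the two
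pairs. The equivalence has the form $-\otimes_BE$, and the condition on base
points gives an isomorphism $W\cong E\otimes_{B'}W'$, unique up to a scalar.
Then $(g,\phi)\mapsto(g,g\otimes\phi)$ is an isomorphism $\hat H'\to\hat H$
over $\tilde G$ which is the identity on $D^\times$. Since
$M\otimes_BE\otimes_{B'}W'=M\otimes_BW$, it induces the given equivalence, and
no other isomorphism does. \sq

{\bf Proposition 2.2.} Suppose that the module category $\cM=\md(B)$ over $\cC$
is generated by a simple $\Rep(K)$-submodule $\cM'\simeq\md_K(A)$. Then $\cM$
is simple, and the ring $A$ is Morita equivalent to a quotient of $B$.

{\bf Proof.} By descent, the $\tilde K$-stable right ideals of $B$ correspond
to certain subobjects of $\cO(Y)\otimes B\in\cM$. So they satisfy the
descending chain condition. Let $I$ be minimal among the annihilators of finite
dimensional $\tilde K$-submodules of the modules $M_0$, $M\in\cM'$. Then $I$ is
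the common annihilator of all these $M_0$, and $B/I$ embeds in one of them.
Therefore (\ref{deeq}) identifies $\cM'^{\natural}$ with $\Mod(B/I)$. Since
also $\cM'^{\natural}\simeq\Mod(A)$, the second assertion follows.

Let $I'\supset I$ be a proper $\tilde K$-stable ideal. The objects $M\in\cM'$
with $M_0I'=0$ form a $\Rep(K)$-submodule. It is nonzero, as it contains the
finite subobjects of the ind-object corresponding to $B/I'$. So it equals
$\cM'$, and $I'=I$. Next, a $\tilde G$-stable ideal contained in $I$ kills
$\cM'$, hence kills $\cM$, and so is zero. Thus the map
$B\to(B/I)\otimes\cO(\tilde G)$ is injective, and the intersection of the
finitely many ideals $g(I)$, $g\in\tilde G(k)$, is nilpotent.

Now let $J$ be a proper $\tilde G$-stable ideal and $\fp\supset J$ a maximal
ideal. Then $\fp$ contains some $g(I)$, so $I+J\subset g^{-1}(\fp)$ is proper.
Hence $J\subset I$ and $J=0$. \sq

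\subsection{The Drinfeld center} Let $G$ be a group with a normalized
$3$-cocycle $\omega:G^3\to\Gm$. Let $\Ve^G_\omega$ be the category of
$\cO(G)$-modules under convolution, with associativity given by $\omega$. We
define $\cD(G,\omega)$ to be the category of finite dimensional objects of its
Drinfeld center. For $\omega=1$ these are the conjugation equivariant sheaves
of finite length on $G$.

The group $G\times G$ acts on $G$ by $(a,b)x=axb^{-1}$. The corresponding
translation functors of $\Ve^G_\omega$ compose up to a $2$-cochain $v$ of
$G\times G$ with values in $\cO(G)^\times$, which is a product of values of
$\omega^{\pm1}$. By the pentagon axiom, $v$ satisfies (\ref{v}) for the cocycle
$\tilde\omega=p_1^*\omega/p_2^*\omega$. As in \cite{M} and
\cite[Proposition 2.2]{O2}, an object of the center is the same as a colimit
preserving bimodule endofunctor of $\Ve^G_\omega$. Evaluating on free modules,
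we can view it as an $\cO(G)$-bimodule with a compatible action of $G\times G$
twisted by $v$, so that $g(hx)=v(g,h)\cdot(gh)x\cdot v(g,h)^{-1}$.

For a finite normal subgroup $\Gamma\subset G$ let $\cD_\Gamma$ be the
subcategory of objects of $\cD(G,\omega)$ supported on $\Gamma$, and put
$$\cG_\Gamma=\{(a,b)\in G\times G\mid ab^{-1}\in\Gamma\}.$$
The bimodules attached to objects of $\cD_\Gamma$ are linear over
$\cO(G/\Gamma)$, and $G/\Gamma=(G\times G)/\cG_\Gamma$. So descent gives
$$\cD_\Gamma\simeq\cC(\cG_\Gamma,\Gamma,v),\qquad
\Gamma=\cG_\Gamma/\Delta(G).$$
For the trivial subgroup $e$ we have $\cG_e=\Delta(G)$ and $\cD_e=\Rep(G)$.

Assume now that $k=\Fb$ or that $G$ is finite. Then there is a cofinal
increasing sequence of finite normal subgroups, and
$\cD(G,\omega)=\bigcup_\Gamma\cD_\Gamma$. Indeed, let $k=\Fb$ and let $F$ be
the Frobenius endomorphism of a form of $G$ over a finite field. Every finite
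subscheme of $G$ lies in one of the finite subgroups
$\{g\mid F^{2m}g=F^mg\}$. The support of an object is stable under conjugation,
so it generates a finite normal subgroup.

A {\em pair} $(H,\psi)$ for $\cD(G,\omega)$ is a family of subgroups
$H_\Gamma\subset\cG_\Gamma$ with $H_{\Gamma'}\cap\cG_\Gamma=H_\Gamma$ for
$\Gamma\subset\Gamma'$, together with compatible trivializations of
$\tilde\omega$. We think of $H=\bigcup H_\Gamma$ as a subgroup of $G\times G$,
not necessarily closed, with $H\cap\Delta(G)=H_e$. The group
$\bigcup\cG_\Gamma(k)$ acts on pairs by conjugation. We call a pair
{\em affine} if $\Delta(G)/H_e$ is affine. In that case all
$\cG_\Gamma/H_\Gamma$ are affine, because they have the same reduced connected
components up to isomorphism. We call a pair {\em transversal} if $H_e$ is
finite and there is $\Gamma$ such that $H_{\Gamma'}$ acts transitively on
$\Gamma'/\Gamma$ for all $\Gamma'\supset\Gamma$. Transversal pairs are affine.
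If $G$ is finite, every pair is transversal and is just a subgroup of
$G\times G$ with a trivialization of $\tilde\omega$.

For $\Gamma\subset\Gamma'$, the $H_{\Gamma'}$-orbit of $1\in\Gamma'/\Gamma$ is
the closed subscheme $H_{\Gamma'}/H_\Gamma$. By descent, $\cM(H_\Gamma,\psi)$
is identified with the $\cD_\Gamma$-submodule of $\cM(H_{\Gamma'},\psi)$ formed
by the sheaves supported over this orbit. This embedding preserves base points.
We obtain a module category over $\cD(G,\omega)$,
$$\cM(H,\psi)=\bigcup_\Gamma\cM(H_\Gamma,\psi).$$

\section{Main results}
\subsection{General setting} A module category over $\Rep(G)$ is
{\em classical} if for each object $M$ there is a constant $c_M$ such that
$X\otimes M$ has length at most $c_M\dim X$ for all $X\in\Rep(G)$. In
characteristic $p$ we denote by $X^{(r)}$ the $r$-th Frobenius twist of $X$,
whose matrix coefficients are the $p^r$-th powers of those of $X$. Twisting is
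exact and commutes with restriction. If $G$ is smooth, every submodule of
$X^{(r)}$ is the twist of a submodule of $X$.

{\bf Theorem 3.1.} Let $k=\Fb$ and let $A\ne0$ be a finitely presented
$G$-algebra such that $\md_G(A)$ is a classical module category. Assume one of
the following:

(a) $\md_G(A)$ has finite rank;

(b) $\md_G(A)$ has enough projectives;

(c) $G^\circ$ is solvable.

\noindent Then the ring $A$ has a nonzero finite dimensional module.

{\bf Proof.} We replace ``classical'' by the weaker condition
\begin{equation}\label{bd}
\mbox{for all $X$ and $M$ the length of $X^{(r)}\otimes M$ is bounded in $r$,}
\end{equation}
and argue by induction on $\dim G$. Every representation of a subgroup is a
subquotient of a representation of $G$. So when we pass to a subgroup, it is
enough to check (\ref{bd}) for $X\in\Rep(G)$.

{\em Step 1: first reductions.} Since $G/G^\circ$ is finite, induction from
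$G^\circ$ to $G$ is exact and faithful and preserves finitely generated
equivariant $A$-modules. It commutes with the action of $\Rep(G)$, and every
object is a quotient of the restriction of its induction. It follows that
$\md_{G^\circ}(A)$ is a module category satisfying (\ref{bd}), and that it
inherits (a). It also inherits (b), because restriction has an exact right
adjoint. So we may assume that $G$ is smooth and connected. A stable ideal has
finite length in $\md_G(A)$, so it is finitely generated. We may therefore
replace $A$ by a $G$-simple quotient.

The ring $A$ is then prime. Indeed, fix a maximal ideal $\fp$. For $a\ne0$ the
set of $g\in G(k)$ with $g(a)\notin\fp$ is open and nonempty. Any two such sets
meet, so $aAb\ne0$ whenever $a,b\ne0$.

We recall some facts on prime rings, see \cite[Section 2.3]{BMM}. The ring $A$
embeds in its central closure $AC$, whose center $C$ is a field, the extended
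centroid. Automorphisms of $A$ extend uniquely to $AC$. Each $c\in C$ satisfies
$cI\subset A$ for some ideal $I\ne0$. Finally, Martindale's lemma says that if
$a_1,\dots,a_n\in A$ are linearly independent over $C$, then there are
$b_j,b_j'\in A$ with $\sum_jb_ja_1b_j'\ne0$ and $\sum_jb_ja_ib_j'=0$ for $i>1$.

If $c\in C$ is $G(k)$-invariant, its ideal of denominators is stable, so $c$
lies in the finite dimensional algebra $A^G$. Hence $C^{G(k)}=k$.

{\em Step 2: the case $C\ne k$.} Choose $c\in C\setminus k$, an element
$0\ne a\in A$ with $ca\in A$, and a finite dimensional $G$-submodule
$X\subset A$ containing $a$ and $ca$. The kernel of $X\otimes C\to AC$ is
nonzero and $G(k)$-stable. It meets $X$ in zero, so it is not defined over $k$.
Let $(c_1,\dots,c_m)\in\Lambda^dX\otimes C$ be its Pl\"ucker vector. Some ratio
$c_i/c_j$ is transcendental over $k$, and each $g\in G(k)$ multiplies this
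vector by some $\lambda_g\in C^\times$.

Let $g$ act on $AC[t^{\pm1}]$ by $g(t)=\lambda_gt$. The central elements
$z_i=c_it^{-1}$ then span a rational $G$-module. Put
$$L=\{x\in AC\,t\mid z_ix\in A\ \mbox{for all}\ i\}.$$
This is a nonzero $A$-bimodule which embeds equivariantly in
$\Lambda^dX\otimes A$. So it is rational and is finitely generated as a right
module. The stable ideal $\sum z_iL$ equals $A$. Hence the algebra $A'$
generated by $A$, $L$ and the $z_i$ is strongly $\BZ$-graded, with $A'_0=A$.
Thus $A'$ is $G\times\Gm$-simple, and $G$-equivariant $A$-modules are the same
as $G\times\Gm$-equivariant $A'$-modules.

The variety $\operatorname{Spec}k[z_1,\dots,z_m]$ has dimension at least $2$,
and its invariant rational functions lie in $C^{G(k)}=k$. By Rosenlicht's
theorem it has an open orbit. After renumbering we can choose a point $y$ of
this orbit with $y_1=1$. Its stabilizer $K\subset G\times\Gm$ embeds in $G$,
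and $\dim K<\dim G$. Lemma 2.1 gives an equivalence of $\Rep(G)$-module
categories
$$\md_G(A)\simeq\md_K(\bar A),\qquad \bar A=A'/A'\fm_y.$$
Let $I=\sum_i(z_i-y_iz_1)L$, a finitely generated ideal of $A$. We have
$IA'=\sum_i(z_i-y_iz_1)A'$, so $z_1$ is invertible modulo $IA'$ and
$A'/IA'=(A/I)[z_1^{\pm1}]$. Therefore $\bar A=A/I$ is a finitely presented
quotient of $A$. The induction hypothesis applies to $K$ and $\bar A$, and we
are done in this case.

{\em Step 3: Frobenius twists.} From now on $C=k$. Then every stable
subbimodule $N\subset X\otimes A$ has the form $X'\otimes A$. Indeed, let $X'$
be the smallest subspace with $N\subset X'\otimes A$; it is a $G$-submodule.
Write elements of $N$ as $\sum x_i\otimes a_i$ with linearly independent $a_i$.
The vectors $x_i$ so obtained span $X'$, and by Martindale's lemma
$x_i\otimes I_i\subset N$ for some ideals $I_i\ne0$. Since $A$ is prime, the
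largest ideal $I$ with $X'\otimes I\subset N$ is nonzero. It is stable, so
$I=A$.

{\em Claim. Let $P\in\md_G(A)$, and let $G$ act nontrivially on
$X\in\Rep(G)$. For all but finitely many $r$ there is a proper submodule
$X'\subset X^{(r)}$ such that every morphism $P\to X^{(r)}\otimes A$ lands in
$X'\otimes A$.}

Choose a finite dimensional $G$-submodule $V\ni1$ generating the algebra $A$.
Let $n$ bound the lengths of the objects $X^{(r)}\otimes A$. Since $A$ and $P$
are finitely presented, $G$, $A$, $V$, $P$ and $X$ are defined over some finite
field $\BF_q$. All the twists $X^{(r)}$ are defined over the same field.

Suppose that there is no such $X'$ for a given $r$. Put $N=X^{(r)}\otimes A$,
let $N_0\subset N$ be the sum of the images of $P$, and let $N_{j+1}=VN_j$. The
union of the $N_j$ is a stable subbimodule, so by our assumption it equals $N$.
The chain increases strictly until it stops, so $N_n=N$. This construction is
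defined over $\BF_q$, and over that field $N_0$ is a quotient of
$P^{\oplus n}$. Hence, as an equivariant right module over $\BF_q$, $N$ is a
quotient of the fixed object $V^{\otimes n}\otimes P^{\oplus n}$.

Over $\BF_q$ our objects have finite length and finite $\Hom$ sets, so each has
only finitely many subobjects. Thus there are finitely many possibilities for
the right module $N$. The left action is determined by the morphism
$V\otimes N\to N$, so there are finitely many possibilities for the equivariant
bimodule $N$. This bimodule determines $X^{(r)}$, as the space of elements
commuting with $A$. But the modules $X^{(r)}$ are pairwise nonisomorphic. Their
kernels are the preimages of the Frobenius kernels of the image of $G$ in
$GL(X)$, and this image has positive dimension. The Claim is proved.

{\em Step 4: conclusion.} In case (a), let $P$ be the sum of all simple
objects. If $X$ is irreducible, then so is $X^{(r)}$, and there is a nonzero
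morphism $P\to X^{(r)}\otimes A$ for each $r$. By the Claim $X$ is trivial. So
$G$ is unipotent.

In case (b), choose a surjection $P\to A$ with $P$ projective. Suppose that
there is a nonsplit surjection $X\to\be$ in $\Rep(G)$. We may assume that no
proper submodule of $X$ maps onto $\be$, and then the same holds for $X^{(r)}$.
For every $r$ the map $P\to A$ lifts to $X^{(r)}\otimes A$, contrary to the
Claim. So $G$ is linearly reductive, and by Nagata's theorem it is a torus.

Thus $G$ is solvable in all three cases. Let $P\subset A$ be a simple
subobject. The ring $E$ of all $A$-linear endomorphisms of $P$ is a rational
$G$-module with $E^G=k$, and its nonzero eigenvectors are invertible. Suppose
that $E\ne k$. By the Lie--Kolchin theorem $E$ has a two dimensional submodule
$k\oplus kx$. If it is indecomposable, call it $U$. Otherwise let $U$ be a
stable line complementary to $k$. In both cases $G$ acts nontrivially on $U$,
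the socle of $U$ is spanned by an invertible element, and the elements of $U$
commute. So $u\mapsto u^{p^r}$ defines a map of $G$-modules $U^{(r)}\to E$,
which is injective because it is nonzero on the socle. Put $X=U^*$. The
corresponding morphism
$$P\to X^{(r)}\otimes P\subset X^{(r)}\otimes A$$
does not land in $X'\otimes A$ for any proper $X'$. This contradicts the Claim.

Hence $E=k$. Since $AP=A$, the module $P$ is a generator of $\Mod(A)$. A
generator is finitely generated over its endomorphism ring, so $P$ is finite
dimensional. \sq

Combining this with Proposition 2.1, where $Y$ is a point, we get:

{\bf Corollary 3.1.} Under the assumptions of Theorem 3.1, suppose that
$\md_G(A)$ is simple. Then it is the category of $\psi$-projective
representations of a subgroup $H\subset G$ with $G/H$ affine, and $(H,\psi)$ is
unique up to conjugation.

\subsection{Main Theorem} A module category $\cM$ over $\cD(G,\omega)$ is
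called classical if it is classical over $\Rep(G)$. We say that $\cM$ is
{\em of finite type} if, for each simple object $M$ and each $\Gamma$, the
$\cD_\Gamma$-submodule generated by $M$ has the form $\md(B)$, where for
$\Gamma=e$ the algebra $B$ can be chosen finitely presented. By Example 2.1,
every finite module category is of finite type.

{\bf Theorem 3.2.} Let $G$ be an affine group scheme of finite type over $k$
with a $3$-cocycle $\omega$. Assume that $k=\Fb$ or that $G$ is finite.

(i) The map $(H,\psi)\mapsto\cM(H,\psi)$ is a bijection from conjugacy classes
of transversal pairs to equivalence classes of finite simple classical module
categories over $\cD(G,\omega)$.

(ii) The same map is an injection from conjugacy classes of affine pairs to
equivalence classes of simple classical module categories of finite type. Its
image contains every such category which has finite rank or has enough
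projectives. If $G^\circ$ is solvable, it is a bijection.

{\bf Proof.} We begin with (ii). Let $(H,\psi)$ be affine. Each
$\cM(H_\Gamma,\psi)$ is simple by Proposition 2.1 (i), so $\cM(H,\psi)$ is
simple. It is classical because lengths in $\cM(H_\Gamma,\psi)$ are bounded by
dimensions. Let $M$ be a simple object. After conjugating the pair we may
assume that $M$ has a nonzero fiber at $1$, so $M\in\cM(H_e,\psi)$. Then $M$
generates $\cM(H_\Gamma,\psi)$ over $\cD_\Gamma$, and Proposition 2.1 (i) shows
that $\cM(H,\psi)$ is of finite type.

Consider an equivalence $\cM(H,\psi)\simeq\cM(H',\psi')$. The image of the base
point is a point of some $\cM(H'_\Gamma,\psi')$. After conjugating $(H',\psi')$
we may assume that it is the base point. Now $\cM(H_\Gamma,\psi)$ is the only
simple $\cD_\Gamma$-submodule whose ind-completion contains the base point,
since two simple submodules which meet are equal. So the equivalence restricts
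to each level. Proposition 2.1 (iii) gives $H_\Gamma=H'_\Gamma$ and
isomorphisms $\psi\cong\psi'$ over these groups, which are compatible by their
uniqueness. This proves injectivity.

Now let $\cM$ be simple, classical and of finite type. Suppose that it has
finite rank or enough projectives, or that $G^\circ$ is solvable. Start with
the $\Rep(G)$-submodule generated by a simple object, and divide its algebra by
a maximal stable ideal. We get a simple $\Rep(G)$-submodule
$\cM_e\simeq\md_G(A)$ with $A$ finitely presented. The ring $A$ has a finite
dimensional simple module $S$. For $k=\Fb$ this is Theorem 3.1. For finite $G$
the space $A=(\cO(G)\otimes A)^G$ is itself finite dimensional.

Let $\cM_\Gamma$ be the $\cD_\Gamma$-submodule generated by $\cM_e$. It is
generated by any simple object of $\cM_e$, so it has the form $\md(B)$. By
Proposition 2.2 it is simple, and the point $S$ is a finite dimensional
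$B$-module. Proposition 2.1 (ii) gives an equivalence
$\cM_\Gamma\simeq\cM(H_\Gamma,\psi_\Gamma)$ taking $S$ to the base point.

For $\Gamma\subset\Gamma'$, both $\cM_\Gamma$ and
$\cM(H_{\Gamma'}\cap\cG_\Gamma,\psi_{\Gamma'})$ are simple
$\cD_\Gamma$-submodules of $\cM_{\Gamma'}$ having $S$ as a point. So they
coincide. By Proposition 2.1 (iii), $(H_\Gamma,\psi_\Gamma)$ is the restriction
of $(H_{\Gamma'},\psi_{\Gamma'})$, compatibly with the equivalences. Gluing
along a cofinal sequence, we get an affine pair $(H,\psi)$ with
$\bigcup\cM_\Gamma\simeq\cM(H,\psi)$. The union is all of $\cM$ because $\cM$
is simple. This proves (ii).

To deduce (i) we check that $\cM(H,\psi)$ is finite exactly for transversal
pairs. For such a pair $\cM(H,\psi)=\cM(H_\Gamma,\psi)$ for some $\Gamma$, and
$H_\Gamma$ is finite, so the category is finite. Conversely, suppose that it is
finite. Its submodule $\cM(H_e,\psi)$ is the category of comodules over a
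coalgebra which is the space of sections of a line bundle on $H_e$. This
coalgebra must be finite dimensional, so $H_e$ is finite. A projective
generator lies in some $\cM(H_\Gamma,\psi)$, which then equals
$\cM(H_{\Gamma'},\psi)$ for all $\Gamma'\supset\Gamma$. The latter category
contains a faithful $\cO(\Gamma')$-module, so the orbit of $1$ is the whole of
$\Gamma'/\Gamma$. \sq

{\bf Remark.} (i) If $G$ is finite, every simple module category is finite and
classical. So for a finite group and $k=\BC$, part (i) is
\cite[Theorem 3.2]{O2}.

(ii) The word ``classical'' is needed. By \cite{B}, $\Rep(SL_2)$ has fiber
functors taking the standard representation to a space of dimension $3$. Their
compositions with the forgetful functor $\cD(SL_2,1)\to\Rep(SL_2)$ give module
categories of rank one which are not classical.

(iii) The assumption on $k$ is needed. An algebraically closed field which is
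not algebraic over a finite field contains an element $q\ne0$ of infinite
order. For $G=\Gm^2$ and $A=k\langle x^{\pm1},y^{\pm1}\rangle/(xy-qyx)$, the
category $\md_G(A)\simeq\Ve$ is classical, and $\cD(G,1)$ acts on it through
$\Rep(G)$. It does not come from a pair, because $A$ has no nonzero finite
dimensional module.

The description of simple objects in \cite{O2} also carries over. For
$\gamma\in\Gamma(k)$ let $H^\gamma\subset H_\Gamma$ be its stabilizer, which
does not depend on $\Gamma$. Evaluation at $\gamma$ turns the preimage of
$H^\gamma$ in $\hat H_\Gamma$ into a central extension $\psi^\gamma$ of
$H^\gamma$ by $\Gm$.

{\bf Theorem 3.3.} The simple objects of $\cM(H,\psi)$ correspond to the
irreducible $\psi^\gamma$-projective representations of the groups $H^\gamma$,
where $\gamma$ runs over representatives of the $H(k)$-orbits on
$\bigcup\Gamma(k)$.

{\bf Proof.} Orbits in the finite scheme $\Gamma$ are closed, so a simple
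object is supported on one orbit. Apply descent. \sq

{\bf Corollary 3.2.} Under the assumptions of Theorem 3.2, the dimension
preserving fiber functors of $\cD(G,\omega)$ correspond to the conjugacy
classes of pairs $(H,\psi)$ such that

1) each $H_\Gamma$ acts transitively on $\Gamma$;

2) $H_e$ is finite, and its group algebra twisted by $\psi^1$ is a matrix
algebra.

{\bf Proof.} The category $\cM(H,\psi)$ is equivalent to $\Ve$ exactly when it
equals $\cM(H_e,\psi)$ and the latter is equivalent to $\Ve$. These are
conditions 1) and 2). The resulting functor preserves dimensions, because
$X\in\cD_\Gamma$ multiplies the dimension of a sheaf on $\Gamma$ by $\dim X$.
\sq

\subsection{Two unsolved problems} One would like the injection in
Theorem 3.2 (ii) to be a bijection for every $G$. We have neither proved nor
disproved this. It would follow from a positive answer to the next question.

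{\bf Problem 1.} Does Theorem 3.1 hold without the assumptions (a)--(c)?

These assumptions are used only in Step 4 of the proof. The second question is
whether our other finiteness hypothesis can be omitted.

{\bf Problem 2.} Let $k=\Fb$. Is every simple classical module category of
finite rank over $\cD(G,\omega)$ of the form $\cM(H,\psi)$, for a pair which
need not be affine?

\section{The simplest example}
In this section $k=\Fb$ and $\omega=1$.

\subsection{The multiplicative group} Let $G=\Gm$. Its finite subgroups are the
group schemes $\mu_m$, and we write $\mu_\infty$ for their union. In the
coordinates $\gamma=ab^{-1}$, $t=b$ we have
$\bigcup\cG_\Gamma=\mu_\infty\times\Gm$. Let $(H,\psi)$ be transversal. Then
$H_e=\mu_n$ for some $n\ge1$, and $H$ maps onto $\mu_\infty$ since $\mu_\infty$
is divisible. Hence
$$H=\{(\gamma,t)\mid t^n=\gamma^\lambda\},\qquad
\lambda\in\Hom(\mu_\infty,\Gm)=\hat\BZ.$$
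The group $H$ is generated by $\mu_n$ and a divisible subgroup, so the
commutator pairing of $\psi$ is trivial. Thus $\psi$ splits over each
$H_\Gamma$. The splittings form finite sets, so they can be chosen compatibly.
We conclude that the finite simple classical module categories over
$\cD(\Gm,1)$ are indexed by $(n,\lambda)\in\BZ_{\ge1}\times\hat\BZ$. The
category with index $(n,\lambda)$ is semisimple of rank $n$.

\subsection{Fiber functors for $PGL_2$} Let $G=PGL_2$, with maximal torus $T$
and opposite root subgroups $U^+$ and $U^-$. We denote Frobenius kernels by the
subscript $(r)$. The groups $G_{(r)}$ are cofinal among the finite normal
subgroups. For $\lambda\in\BZ_p$ with $\lambda\not\equiv1\pmod p$ put
$$H^\lambda_{G_{(r)}}=\{(ut,u't^\lambda)\mid
u\in U^+_{(r)},\ u'\in U^-_{(r)},\ t\in T_{(r)}\}.$$
Since $\lambda-1$ is invertible, such an element lies in $\cG_{G_{(s)}}$
exactly when $u$, $u'$ and $t$ lie in $G_{(s)}$. So these groups define a pair
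$(H^\lambda,1)$ with $H^\lambda_e=e$. The group $H^\lambda_{G_{(r)}}$ has order
$p^{3r}$, so it acts transitively on $G_{(r)}$, and Corollary 3.2 gives a fiber
functor.

The subgroups $H^\lambda$ are distinct and $G(k)$ is countable. Hence
$\cD(PGL_2,1)$ has a continuum of nonisomorphic fiber functors. As $G\times G$
has only countably many closed subgroups, the formal subgroups in Theorem 3.2
cannot be replaced by closed ones.

\end{document}
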